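\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\newcommand{\sh}{\sharp}
\newcommand{\relb}{\mathbf{B}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\closed}{\mathrm{closed}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\bag}{\mathrm{bag}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\sw}{\mathsf{w}^{\sharp}}
\newcommand{\width}{\mathsf{width}}
\newcommand{\shwidth}{\sh\textup{-}\width}
\newcommand{\contract}{\mathsf{contract}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\EP}{\mathsf{EP}}

\begin{document}

\title{Width in the Logic of Counting Query Answers:\\ A Proof by Variable Elimination}
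\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Mengel showed that one can compute, for each existential positive query, a sentence of $\sh$-logic that counts its answers and has minimum width. They also determined the query classes on which this width is bounded. We give a short, self-contained proof of both results, using elimination orders and one coefficient of a polynomial. The proof also shows that a single sentence minimizes both of their width measures.
\end{abstract}

\section{Introduction}

\subsection{Overview}

How many answers does a given query have on a given finite structure? Chen and Mengel~\cite{CM17} designed \emph{$\sh$-logic} as a language of algorithms for this problem. Its sentences take integer values, and a sentence \emph{represents} a query if its value is always the number of answers. Their main results say that, for existential positive queries, a representation of minimum width is computable, and that bounded width accounts for every tractable query class of bounded arity. This article gives a simpler proof of these results, in full generality.

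\subsection{Background: width and complexity}

The width of a sentence is the largest number of free variables in one of its subformulas. Sentences of bounded width can be evaluated bottom-up in polynomial time. So if the queries of a class $\Phi$ can be effectively translated into representations of bounded width, then counting their answers is fixed-parameter tractable, the parameter being the query.

For the converse, the classification in~\cite{CM15,CM16} associates with $\Phi$ a class $\Phi^+$ of primitive positive queries, and identifies a treewidth condition on $\Phi^+$ that governs tractability. The task is then to show that the same condition governs the width of representations.

\subsection{Background: the earlier proof}

The proof in~\cite{CM17} has four parts:
\begin{itemize}
\item a theory of \emph{quantifier-aware} tree decompositions, with translations to and from $\sh$-logic;
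\item a sequence of normal forms for $\sh$-formulas;
\item a linear independence theorem, proved through component polynomials and an interpolation lemma that rests on a separation theorem of~\cite{CM16};
\item the characterization, also from~\cite{CM16}, of when two queries always have equally many answers.
\end{itemize}
The third part can be shortened with later work. Dell, Roth and Wellnitz~\cite{DRW19} prove independence by interpolation and a triangularity argument in the style of Lov\'asz~\cite{Lovasz67}. Shorter still, answer counts are multiplicative under direct products, so Dedekind's theorem on characters applies, as it does to homomorphism counts in~\cite{BLR22}. But this shows only that distinct counting functions are independent, and it leaves the other three parts in place. We are not aware of another proof of the width theorems.

\subsection{Contributions}

We replace the first two parts by an argument about orders of variables. An order is turned into a sentence by eliminating the variables one at a time. In the other direction, a single induction expands a sentence into a linear combination of queries, and lists the variables of each query in the order in which the sentence binds them. No tree decomposition is constructed, and no $\sh$-formula is rewritten. The last two parts are replaced by one paragraph, which reads off a coefficient of a polynomial.

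The minimization theorem is proved from the definitions, without mention of treewidth. The characterization theorem needs one outside fact, the standard description of treewidth by vertex orders.

\subsection{Discussion}

The plan of comparing two linear combinations comes from~\cite{CM17}, as does the treatment of sentence disjuncts in Section~\ref{sect:proofs}. The tools also have precedents. Variable elimination is classical~\cite{Dechter99}, and orders constrained by a quantifier prefix appear in~\cite{CD12,ANR16}. Expanding formulas into combinations of patterns with distinguished vertices follows Dvo\v{r}\'ak~\cite{Dvorak10}. Our measure $\w$ plays the role of the quantifier-aware width of~\cite{CM17} and of the extension width of~\cite{GGR24}. The coefficient we use is Cohen's \emph{characteristic monomial} (\cite{Cohen09}; see also \cite[Section~3]{Cohen26}), introduced to compare two queries. We apply it to a minimal term of a linear combination, in the spirit of~\cite{DRW19}. What is new here is the resulting route to the width theorems.

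Like the main theorems of~\cite{CM17}, ours make no claim about the running time of minimization. We find optimal orders by exhaustive search.

\section{Preliminaries}

\subsection{Logic}

Signatures are relational and have no equality. Structures are finite and non-empty, and $B$ is the universe of $\relb$. An \emph{ep-formula} is built from atoms and the empty conjunction $\top$ using $\wedge$, $\vee$ and $\exists$. A \emph{pp-formula} is an ep-formula without $\vee$. We write $\phi(S)$ to equip $\phi$ with a finite set $S \supseteq \free(\phi)$ of \emph{liberal} variables. An \emph{answer} on $\relb$ is then a satisfying assignment $S \to B$, and $|\phi|$ is the function that sends $\relb$ to the number of answers.

\subsection{pp-formulas}

From now on, a \emph{query} is a pair $q=(A,S)$ of a finite set $A$ of atoms and a finite set $S$ of liberal variables. Let $\var(A)$ be the set of variables occurring in $A$, and put $U(q)=\var(A)\cup S$. The variables in $\var(A)\setminus S$ are \emph{quantified}. The query stands for the prenex pp-formula that quantifies them existentially over $\bigwedge A$.

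A \emph{morphism} $q \to q'=(A',S')$ is a map $f\colon U(q)\to U(q')$ that sends atoms of $A$ to atoms of $A'$ and maps $S$ bijectively onto $S'$. Morphisms compose. The queries are \emph{equivalent}, written $q\equiv q'$, if there are morphisms in both directions; this is decidable. Composition with $f$ sends the answers of $q'$ injectively to answers of $q$. Hence $q\equiv q'$ implies $|q|=|q'|$.

A query $q=(A,S)$ is a \emph{core} if each morphism $q\to q$ that fixes $S$ pointwise is injective. For any $q$, choose among these morphisms one with smallest image, say $c$. Then $(c(A),S)$ is a core, since otherwise we could compose $c$ with a further map and shrink its image. We call it \emph{the core of $q$}. The map $c$ and the inclusion show that it is equivalent to $q$, and also logically equivalent to $q$.

\subsection{Graphs}

The graph $G(q)$ has vertex set $\var(A)$, and two variables are adjacent if they share an atom. The graph $\contract(q)$ has vertex set $S\cap\var(A)$. Two of its vertices are adjacent if $G(q)$ joins them by a walk whose inner vertices, if any, are all quantified. These are the graphs of~\cite{CM17}, except that we omit variables occurring in no atom. The omission does not affect whether treewidth is bounded.

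\subsection{Treewidth}

Let $<$ be a linear order on the vertices of a graph. The \emph{bag} of a vertex $v$, written $\bag(v)$, consists of $v$ and all $u>v$ that are joined to $v$ by a walk whose inner vertices are all smaller than $v$. Throughout, a maximum over the empty set is $0$, and the graph with no vertices has treewidth $-1$.

\begin{fact}[see~\cite{BFKKT12}]\label{fact:tw}
For each graph $G$, the minimum of $\max_v|\bag(v)|$ over all linear orders of the vertices is $\tw(G)+1$.
\end{fact}

\section{$\sh$-logic}

\subsection{Syntax}

We recall the definitions of~\cite{CM17}. A \emph{$\sh\EP$-formula} has a set of free variables and a set of closed variables, and is formed by the following rules. Here $L$ and $V$ are finite sets of variables.
\begin{itemize}
\item $C(\chi,L)$, for an ep-formula $\chi$ with $\free(\chi)\subseteq L$. Its free set is $L$, and nothing is closed.
\item $PV\theta$, if $V$ is disjoint from $\closed(\theta)$. The variables of $V$ are removed from the free set and added to the closed set.
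\item $EV\theta$, if $V$ is disjoint from $\free(\theta)\cup\closed(\theta)$. The variables of $V$ are added to the free set.
\item $\theta+\theta'$ and $\theta\times\theta'$, if $\free(\theta)=\free(\theta')$; for $\times$, the two closed sets must be disjoint. The free set is kept and the closed sets are united.
\item An integer $n$, with no free or closed variables.
\end{itemize}
If every $\chi$ used is a pp-formula, we have a \emph{$\sh\PP$-formula}. The formulas arising in the construction of $\theta$, including $\theta$, are its \emph{$\sh$-subformulas}. The subformulas of the formulas $\chi$ are its \emph{fo-subformulas}. We let $\shwidth(\theta)$ be the largest number of free variables of a $\sh$-subformula, and $\width(\theta)$ the largest number over subformulas of both kinds.

\subsection{Semantics}

A formula has an integer value at each structure $\relb$ and assignment $h$ of its free variables. The \emph{casting} $C(\chi,L)$ has value $1$ if $\relb,h\models\chi$, and $0$ otherwise. The value of $PV\theta$ is the sum of the values of $\theta$ over all extensions of $h$ to $\free(\theta)\cup V$. The value of $EV\theta$ is that of $\theta$ at the restriction of $h$. Integers, $+$ and $\times$ have their usual meaning.

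A \emph{sentence} $\theta$ is a formula with no free variables; we write $[\theta]$ for its value as a function of $\relb$. It is a \emph{representation} of $\phi(S)$ if $[\theta]=|\phi|$. For instance, $PS\,C(\phi,S)$ is always a representation.

\section{Main theorems}

\subsection{Statements}

A class of queries satisfies the \emph{contraction condition} if $\tw(\contract(q))$ is bounded as $q$ ranges over the cores of its members. It satisfies the \emph{tractability condition} if $\tw(G(q))$ is bounded over these cores as well.

We next recall from~\cite{CM16} the set $\phi^+$ attached to an ep-formula $\phi(S)$. Write $\phi$ as a disjunction of queries with liberal set $S$. A query is \emph{free} if some liberal variable occurs in one of its atoms, and is a sentence otherwise. Remove redundant disjuncts until none entails a sentence disjunct other than itself, and let $\sigma_1,\dots,\sigma_t$ be the remaining sentence disjuncts. Count the answers of the disjunction of the free disjuncts by inclusion--exclusion, and merge the terms that define the same function. Then discard the terms that have coefficient zero or entail some $\sigma_j$. This leaves a sum $\sum_{i=1}^m c_i|\alpha_i|$, where the $\alpha_i$ are free queries with liberal set $S$ and the functions $|\alpha_i|$ are pairwise distinct. The sum agrees with $|\phi|$ on each structure in which all $\sigma_j$ are false. One defines
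\[
\phi^+=\{\alpha_1,\dots,\alpha_m,\sigma_1,\dots,\sigma_t\},\qquad
\Phi^+=\textstyle\bigcup_{\phi\in\Phi}\phi^+ .
\]

\begin{theorem}\label{thm:min}
There is an algorithm that, given an ep-formula $\phi$, outputs a $\sh\PP$-representation of $\phi$ whose width and $\sh$-width are both minimum among all $\sh\EP$-representations of $\phi$.
\end{theorem}

\begin{theorem}\label{thm:char}
Let $\Phi$ be a class of ep-formulas.
\begin{itemize}
\item The members of $\Phi$ have $\sh\EP$-representations of bounded width if and only if $\Phi^+$ satisfies the tractability condition.
\item They have $\sh\EP$-representations of bounded $\sh$-width if and only if $\Phi^+$ satisfies the contraction condition.
\end{itemize}
\end{theorem}

These two statements contain all five main theorems of~\cite[Section~IV]{CM17}. Two of the five concern ep-formulas and are included directly. Two concern prenex pp-formulas and $\sh\PP$-representations. They follow because $\phi^+=\{\phi\}$ for such a formula, and because Theorem~\ref{thm:min} attains the optimum within $\sh\PP$. The fifth says that representations of bounded width can be computed whenever $\Phi^+$ satisfies the tractability condition. It follows by applying the algorithm of Theorem~\ref{thm:min} together with the bound of Theorem~\ref{thm:char}.

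The complexity-theoretic reading is obtained as in~\cite{CM17}. By \cite[Theorem~3.2]{CM16}, if $\Phi$ is computable and of bounded arity and $\Phi^+$ fails the tractability condition, then the parameterized clique problem has an FPT Turing reduction to counting answers for $\Phi$. So, assuming $\mathrm{FPT}\neq\mathrm{W}[1]$, each tractable class of this kind has computable representations of bounded width.

\subsection{Overview of the proofs}

Section~\ref{sect:elim} defines two numbers $\w(q)$ and $\sw(q)$, and represents $q$ within these bounds. Section~\ref{sect:expand} expands any sentence into queries for which these numbers are at most its width and its $\sh$-width. Section~\ref{sect:indep} shows that such an expansion is unique up to equivalence. So every representation of $\phi$ must pay for each core in the expansion of $|\phi|$, and representing these cores one at a time is optimal.

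\section{Elimination width}\label{sect:elim}

An \emph{order for} $q=(A,S)$ is a linear order on $\var(A)$ in which the quantified variables precede the liberal ones. Taking bags in $G(q)$, and minima over all orders for $q$, define
\begin{align*}
\w(q)&=\min\ \max\{|\bag(v)| : v\in\var(A)\},\\
\sw(q)&=\min\ \max\{|\bag(v)| : v\in\var(A)\cap S\}.
\end{align*}
The bag of a quantified variable depends only on how the quantified variables are ordered, and likewise for liberal variables. We can therefore optimize the two blocks separately, and one order attains both minima. We call such an order \emph{optimal}.

\begin{example}
Let $q$ be $\exists z\bigwedge_{i=1}^n R(x_i,z)$, with liberal variables $x_1,\dots,x_n$. Every order starts with $z$, whose bag contains all variables. The bag of the next variable contains every $x_i$. Thus $\w(q)=n+1$ and $\sw(q)=n$.
\end{example}

\begin{lemma}\label{lem:compile}
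From a query $q=(A,S)$ one can compute a $\sh\PP$-representation of $q$ with width at most $\w(q)$ and $\sh$-width at most $\sw(q)$.
\end{lemma}

\begin{proof}
We keep a list of \emph{factors}, initially the atoms of $A$, and process the variables of $\var(A)$ in an optimal order. To process $v$, remove the factors in which $v$ is free, and let $F_v$ be the union of their free sets. Then insert one new factor.
\begin{itemize}
\item If $v$ is quantified, conjoin the removed factors and apply $\exists v$.
\item If $v$ is liberal, use $E$ to enlarge the free set of each removed factor to $F_v$, multiply them, and apply $P\{v\}$.
\end{itemize}
Between the quantified block and the liberal block, replace each factor $\chi$ by $C(\chi,\free(\chi))$. At the end, output the product of all factors and $P(S\setminus\var(A))\,1$.

At all times, the variables free in some factor are exactly the unprocessed ones, and the closed sets of the factors are pairwise disjoint sets of processed variables. So the output is a well-formed sentence. Quantification or summation over $v$ can be moved past the factors in which $v$ is not free. Hence, at the time of casting, the conjunction of the factors is logically equivalent to $q$, and at the end their product counts the satisfying assignments of $S\cap\var(A)$. The extra factor accounts for the other liberal variables.

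For the width, we claim that any two free variables of a factor are joined in $G(q)$ by a walk whose inner vertices have been processed. This holds for atoms. If it holds just before $v$ is processed, then $F_v\subseteq\bag(v)$. It also holds afterwards, since two members of $F_v\setminus\{v\}$ are joined through $v$. Finally, each non-empty free set of a subformula of the output lies within some $F_v$, and $v$ can be taken liberal in the case of a $\sh$-subformula.
\end{proof}

\begin{lemma}\label{lem:core}
If $q$ is a core and $p\equiv q$, then $\w(q)\le\w(p)$ and $\sw(q)\le\sw(p)$.
\end{lemma}

\begin{proof}
Take morphisms $f\colon q\to p$ and $g\colon p\to q$. The map $g\circ f$ permutes the liberal variables of $q$, so some positive power of it fixes them pointwise. This power is injective, and hence so is $f$. As $f$ is a bijection on liberal variables, it sends quantified variables to quantified variables. An optimal order for $p$ therefore pulls back along $f$ to an order for $q$. Since $f$ preserves walks, it maps $\bag(v)$ injectively into $\bag(f(v))$.
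\end{proof}

The next lemma is needed only for Theorem~\ref{thm:char}.

\begin{lemma}\label{lem:tw}
Let $q=(A,S)$ be a query and put $d=\tw(G(q))+1$. Then $\sw(q)=\tw(\contract(q))+1$, and
\[
\max\{d,\sw(q)\}\ \le\ \w(q)\ \le\ d+\sw(q).
\]
\end{lemma}

\begin{proof}
All quantified variables precede a liberal variable $v$. Cutting walks at their liberal vertices thus shows that $v$ has the same bag in $G(q)$ as in $\contract(q)$. Fact~\ref{fact:tw} now gives the equality, and it also gives the lower bound.

For the upper bound, order the liberal variables optimally. By Fact~\ref{fact:tw}, we can order the quantified variables so that their bags in $G(q)-S$ have size at most $d$. For a quantified $v$, this bag is the quantified part of its bag in $G(q)$. The liberal members of $\bag(v)$ are pairwise joined through $v$, so they form a clique in $\contract(q)$. A clique lies in the bag of its first vertex, so there are at most $\sw(q)$ of them.
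\end{proof}

\section{Expanding $\sh\EP$-formulas}\label{sect:expand}

\begin{lemma}\label{lem:expand}
From a $\sh\EP$-sentence $\theta$ one can compute integers $d_j$ and queries $p_j$ such that $[\theta]=\sum_j d_j|p_j|$ and, for each $j$,
\[
\w(p_j)\le\width(\theta),\qquad \sw(p_j)\le\shwidth(\theta).
\]
\end{lemma}

\begin{proof}
Put $k=\width(\theta)$ and $\ell=\shwidth(\theta)$, so that $\ell\le k$.

A \emph{term over $X$} is a query $(A,S)$ with $X\subseteq S$, together with an order for it that ends with the variables of $X\cap\var(A)$. Its value at $\relb$ and $h\colon X\to B$ is the number of answers that extend $h$. The variables in $\var(A)\setminus X$ are \emph{bound}; their bags do not depend on how the final segment is arranged. We require the bag of a bound variable to have size at most $k$, and at most $\ell$ if that variable is liberal. A term is \emph{Boolean} if $S=X$; its value is then a truth value.

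We use four operations on terms over $X$. Before each one, we give fresh names to all variables of the operands that lie outside $X$.

\emph{Padding.} For $X'\supseteq X$, regard $(A,S\cup X')$ as a term over $X'$. Its value at $h$ is the old value at the restriction of $h$. No bag changes.

\emph{Product.} Given two terms over $X$, unite their atoms and their liberal sets. List the quantified variables first, then the bound liberal variables, then those in $X$, keeping the relative order of the bound variables of each term. The values multiply. The two terms share no bound variable, so a walk that starts at a bound variable and has only bound inner vertices stays within one term. Hence no bound variable changes its bag.

\emph{Summation over $V$, when $|X|\le\ell$.} Regard $(A,S\cup V)$ as a term over $X\setminus V$, moving the variables of $V\cap\var(A)$ to the front of the final segment. This has the effect of $PV$ on values. The previously bound variables keep their bags. The newly bound variables have their bags inside $X$, so the size requirement is met.

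\emph{Quantification of $x$, when the term is Boolean and $|X|\le k$.} Regard $(A,X\setminus\{x\})$ as a Boolean term over $X\setminus\{x\}$, moving $x$ in the same way if it occurs. This has the effect of $\exists x$. Again the old bags are unchanged, and a new one lies inside $X$.

We now show by induction that each fo-subformula of $\theta$ is a disjunction of Boolean terms, and each $\sh$-subformula is an integer combination of terms, in both cases over its own set of free variables.

An atom or $\top$ is a Boolean term with no bound variable. For $\vee$ and $\wedge$, pad all disjuncts to the new free set. For $\vee$, collect them; for $\wedge$, take their pairwise products. For $\exists x$, quantify $x$ in each disjunct. For $C(\chi,L)$, pad the disjuncts of $\chi$ to terms $t_1,\dots,t_r$ over $L$, and take
\[
\sum_{\emptyset\ne J\subseteq\{1,\dots,r\}}(-1)^{|J|+1}\prod_{j\in J}t_j .
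\]
An integer is a multiple of the term $(\emptyset,\emptyset)$. For $+$, add the combinations. For $\times$, $E$ and $P$, extend product, padding and summation linearly. The conditions $|X|\le k$ and $|X|\le\ell$ hold where they are needed, because $X$ is then the free set of an fo-subformula or of a $\sh$-subformula, respectively.

For $\theta$ itself we have $X=\emptyset$. Every variable that occurs in an atom is then bound, so the orders of the terms witness the two inequalities.
\end{proof}

\section{Independence theorem}\label{sect:indep}

\begin{theorem}\label{thm:indep}
Suppose that a finite sum $\sum_i c_i|q_i|$ with rational coefficients vanishes on all structures. Then, in each equivalence class of queries, the coefficients add up to zero.
\end{theorem}

\begin{proof}
Merge equivalent queries, drop zero coefficients, and suppose that some queries $q_i=(A_i,S_i)$ remain. The relation $\to$ partially orders them, so we may assume that $q_i\to q_1$ only for $i=1$. Let $\relb$ have the atoms of $A_1$ as its tuples. Its universe is $U(q_1)$ together with one further element, added to keep it non-empty. Given positive integers $(n_b)_{b\in B}$, replace each element $b$ by $n_b$ copies, and put a tuple of copies in a relation when the tuple of originals is in it. An assignment into the new structure satisfies an atom exactly when its projection to $\relb$ does. So the answers of $q_i$ are the lifts of its answers $g$ on $\relb$, and their number is
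\[
\sum_{g}\ \prod_{s\in S_i} n_{g(s)} .
\]
The combination of these polynomials with coefficients $c_i$ vanishes at all positive integer points, so it is the zero polynomial. In the $i$th polynomial, the coefficient of $\prod_{s\in S_1}n_s$ counts the answers $g$ that map $S_i$ bijectively onto $S_1$. Such an answer extends to a morphism $q_i\to q_1$, so there is none for $i\neq 1$. For $i=1$, the identity is one. Hence $c_1=0$, a contradiction.
\end{proof}

\section{Proofs of main theorems}\label{sect:proofs}

Both theorems follow from one proposition.

\begin{prop}\label{prop:key}
Let $\phi$ be an ep-formula with $|\phi|=\sum_i c_i|q_i|$, where the $c_i$ are integers and the $q_i$ are queries.
\begin{enumerate}
\item[a)] From this sum one can compute a $\sh\PP$-representation of $\phi$ with width at most $\max_i\w(q_i)$ and $\sh$-width at most $\max_i\sw(q_i)$.
\item[b)] Suppose that $c_i\ne0$, and that $q_i$ is a core equivalent to no other query of the sum. Then each $\sh\EP$-representation $\theta$ of $\phi$ has $\width(\theta)\ge\w(q_i)$ and $\shwidth(\theta)\ge\sw(q_i)$.
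\end{enumerate}
\end{prop}

\begin{proof}
a) Take $\sum_i c_i\times\theta_i$, where $\theta_i$ is the representation of $q_i$ from Lemma~\ref{lem:compile}. For an empty sum, take $0$.

b) Write $[\theta]=\sum_j d_j|p_j|$ by Lemma~\ref{lem:expand}. Theorem~\ref{thm:indep}, applied to the difference of the two sums, shows that some $p_j$ is equivalent to $q_i$. By Lemma~\ref{lem:core}, $\w(q_i)\le\w(p_j)\le\width(\theta)$ and $\sw(q_i)\le\sw(p_j)\le\shwidth(\theta)$.
\end{proof}

\begin{proof} (of Theorem~\ref{thm:min})
Given $\phi(S)$, expand $PS\,C(\phi,S)$ by Lemma~\ref{lem:expand}. Replace each query by its core, merge equivalent queries, and drop zero coefficients. Output the sentence of Proposition~\ref{prop:key}(a). Part (b) applies to every query of the sum, so this sentence is optimal for both measures.
\end{proof}

\begin{proof} (of Theorem~\ref{thm:char})
Fix $\phi(S)\in\Phi$. Replace each member of $\phi^+$ by its core; this preserves logical equivalence and whether the member is free. We show that the least width and the least $\sh$-width of a $\sh\EP$-representation of $\phi$ are, respectively,
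\begin{equation}\label{eq:exact}
\max_{q\in\phi^+}\w(q)\qquad\text{and}\qquad\max_{q\in\phi^+}\sw(q).
\end{equation}
Both items of the theorem then follow from Lemma~\ref{lem:tw}.

Let $s_j\in\{0,1\}$ be the truth value of $\sigma_j$ on $\relb$, and put $z=\prod_j(1-s_j)$. The number of answers of $\phi$ is $\sum_i c_i|\alpha_i|(\relb)$ if $z=1$, and is $|B|^{|S|}$ if $z=0$. So it is always $z\sum_i c_i|\alpha_i|(\relb)+(1-z)|B|^{|S|}$. Multiplying out gives
\begin{equation}\label{eq:plus}
|\phi|=\sum_{i,J}(-1)^{|J|}c_i\,|\alpha_i\wedge\sigma_J|-\sum_{J\ne\emptyset}(-1)^{|J|}\,|\sigma_J| .
\end{equation}
Here $J$ ranges over subsets of $\{1,\dots,t\}$, and $\sigma_J=\bigwedge_{j\in J}\sigma_j$. All conjunctions have liberal set $S$, and their quantified variables are renamed apart.

The graph of each query in~\eqref{eq:plus} is a disjoint union of graphs of members of $\phi^+$. Interleaving optimal orders for these members, with the quantified variables first, changes no bag. Proposition~\ref{prop:key}(a) thus gives the upper bounds in~\eqref{eq:exact}.

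Each member of $\phi^+$ occurs in~\eqref{eq:plus} with a non-zero coefficient. By Proposition~\ref{prop:key}(b), it remains to check that it is equivalent to no other query there. Observe that if $p$ has $\sigma_j$ as a conjunct and $p\to q$, then $q$ entails $\sigma_j$.
\begin{itemize}
\item The query $\alpha_i$ entails no $\sigma_j$, so it is not equivalent to a query with $J\ne\emptyset$. Nor is it equivalent to another $\alpha_{i'}$, since $|\alpha_i|\neq|\alpha_{i'}|$.
\item The query $\sigma_j$ entails no other $\sigma_{j'}$, so it is not equivalent to $\sigma_J$ for any non-empty $J\ne\{j\}$. Nor is it equivalent to any $\alpha_i\wedge\sigma_J$: these queries are free, and the target of a morphism from a free query is free.
\end{itemize}
This proves~\eqref{eq:exact}.
\end{proof}

\end{document}
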